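\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{A SHORT CONSTRUCTION OF A POLYNOMIAL\\ WHOSE NODAL SET IS A GIVEN LINK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bode and Dennis that the closure of any braid is cut out transversely on the unit three-sphere by an explicit harmonic polynomial in $u$, $v$ and $\overline v$ of bounded degree. For a braid word of length $\ell$ on $s$ strands our polynomial is $p(Nu)-\re q(v)-\rmi\re v^{\ell}$, where $p$ depends only on $s$ and the coefficients of $q$ are a discrete Fourier transform of data read from the word. Its degree is $\max\{s,\ell\}$, which improves the original bound.
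\end{abstract}

\section{Introduction}
\label{intro}

A polynomial map $f:\C^2\to\C$ typically vanishes along a link in the unit sphere $S^3=\{|u|^2+|v|^2=1\}$. Such links are familiar from singularity theory \cite{milnor}, and explicit formulas for $f$ are used to design knotted fields in physics \cite{optical,exceptional}. Holomorphic polynomials give exactly the quasipositive links as transverse intersections \cite{rudolph,bo}, while real polynomial maps give all links \cite{ak}. Between these two classes lie the \emph{semiholomorphic} polynomials, those in $u$, $v$ and $\overline v$, for which Bode and Dennis \cite{bd} proved the following.

\begin{thm}
\label{thm1}
Every link in $S^3$ is ambient isotopic to $f^{-1}(0)\cap S^3$ for some semiholomorphic polynomial $f$.
\end{thm}

The full form of their result is constructive. From a braid word of length $\ell$ on $s$ strands it produces an $f$ that is also harmonic, cuts out the link transversely and satisfies $\max\{s,c_1\}\le\deg f\le\max\{s,c_2\}$. The constants are recalled in Eqs.~(\ref{eq:c1}) and (\ref{eq:c2}); for a knot, $c_2$ is roughly $\ell s^2/2$.

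Their proof parametrises the strands. One interpolation for each link component gives an auxiliary diagram, and a second one, at the crossings of that diagram, fixes the signs. An induction shows that fractional frequencies cancel in the product over the strands. Four lemmas then follow the roots to $S^3$, and a count of the auxiliary crossings bounds the degree. The later constructions in \cite{quasi,semi} start from the same interpolation and have bounds of order $\ell s^2$. As noted in \cite{bd,semi}, approximation can replace interpolation, but then the degree is not controlled.

We do not parametrise the strands at all. We fix one polynomial and move only its constant term. This proves the full statement with a smaller degree.

\begin{thm}
\label{thm2}
Let $L$ be the closure of a braid word of length $\ell$ on $s$ strands. Let $p(w)=\prod_{k=1}^s(w-3^k)$, let $q$ be the polynomial in Eq.~(\ref{eq:q}), and let $N$ satisfy Eq.~(\ref{eq:N}). Then
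\begin{equation}
\label{eq:f}
f(u,v)=p(Nu)-\re q(v)-\rmi\re v^{\ell}
\end{equation}
has the following properties:
\begin{itemize}
\item $f^{-1}(0)\cap S^3$ is ambient isotopic to $L$,
\item $f$ is semiholomorphic, and $(\partial_u\partial_{\overline u}+\partial_v\partial_{\overline v})f=0$,
\item $0$ is a regular value of $f|_{S^3}$, and $f^{-1}(0)$ meets $S^3$ transversely,
\item $\deg f=\max\{s,\ell\}$, and in particular $\max\{s,c_1\}\le\deg f\le\max\{s,c_2\}$.
\end{itemize}
\end{thm}

Several of the ideas are borrowed. Replacing $\rme^{\pm\rmi t}$ by $v,\overline v$ and rescaling $u$ is the method of \cite{bd}. Rudolph \cite[\S3]{rudolph} obtains braids from a fixed algebraic function by moving its argument along a loop. He reads them off from the set where two roots have equal real part, and his Example 3.3 realises every Artin generator in this way. Kulikov \cite{kulikov} shows that loops in the constant term yield all braids whenever the polynomial has $s-1$ distinct critical values. Lemma~\ref{generators} is an explicit version of this fact for polynomials with real roots, which we prove directly. For a particular family of 3-braids, Suciu \cite{suciu} has recently used cubics whose constant term passes the critical values in a prescribed order.

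What we add is the choice of the loop. Its imaginary part is $\cos\ell t$ and the critical values are real, so the braid depends only on the real part at $2\ell$ equally spaced times. A single interpolation therefore suffices, and its behaviour between the data points is irrelevant. We have not found this construction or the degree $\max\{s,\ell\}$ in the literature.

Section~\ref{main} passes from loops of polynomials to nodal sets on $S^3$ in one lemma and deduces Theorem~\ref{thm1}. Section~\ref{algo} constructs the explicit loop. Section~\ref{props} computes the degree and completes the proof of Theorem~\ref{thm2}. No result of \cite{bd} is used.

\section{Knotted nodal sets from loops of polynomials}
\label{main}

\subsection{Braids and polynomials}

We recall the standard description of braids \cite{birman}. Let $\mathcal P_s$ be the space of monic complex polynomials of degree $s$ with simple roots. Let $E\subset\mathcal P_s$ consist of those whose roots have distinct real parts. Listing the roots from left to right identifies $E$ with a convex set, so $E$ can serve as the base point of the braid group $B_s=\pi_1(\mathcal P_s)$. Thus every path in $\mathcal P_s$ with both ends in $E$ represents a braid. Concatenating paths multiplies the braids, and homotopies that keep the ends in $E$ do not change them. The Artin generator $\sigma_j$ exchanges the $j$th and $(j+1)$st roots by an anticlockwise half-turn.

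The roots of a loop in $\mathcal P_s$, parametrised by $t\in S^1=\R/2\pi\mathbb Z$, form a closed braid in a solid torus $T=\{|w|\le R\}\times S^1$. The \emph{closure} of the braid is the image of this closed braid under the standard embedding
\begin{equation}
\Psi_N:T\to S^3,\qquad \Psi_N(w,t)=\left(\frac wN,\ \sqrt{1-\frac{|w|^2}{N^2}}\;\rme^{\rmi t}\right),\qquad N>R.
\end{equation}
Its link type depends only on the free homotopy class of the loop.

We use two classical theorems. Every link is isotopic to the closure of a braid \cite{alexander}, and every smooth isotopy of a link in $S^3$ extends to an ambient isotopy \cite[Chapter 8]{hirsch}.

\subsection{The proof of Theorem \ref{thm1}}

\begin{lemma}
\label{sphere}
Let $g(w,v)=w^s+\sum_{k<s}h_k(v)w^k$, where the $h_k$ are polynomials in $v$ and $\overline v$. Suppose that $t\mapsto g(\cdot,\rme^{\rmi t})$ is a loop in $\mathcal P_s$ whose braid has closure $L$, and put $f(u,v)=g(Nu,v)$. Then for all large $N$, $0$ is a regular value of $f|_{S^3}$, and $f^{-1}(0)$ meets $S^3$ transversely in a link ambient isotopic to $L$.
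\end{lemma}

\begin{proof}
As $g$ is monic, there is an $R\ge1$ such that $g(w,v)\ne0$ for $|w|\ge R$ and $|v|\le1$. For $(w,t)\in T$ and $0\le\delta<R^{-2}$ define
\begin{equation}
G_\delta(w,t)=g(w,\rho\rme^{\rmi t}),\qquad \rho=\sqrt{1-\delta|w|^2}.
\end{equation}
This is smooth in $(w,t,\delta)$ and has no zeros on $\partial T$. At a zero of $G_0$ the real derivative $D_wG_0$ is multiplication by $\partial_wg\neq0$. By compactness of $T$ there is a $\delta_0\in(0,R^{-2})$ such that
\begin{equation}
\label{eq:regular}
D_wG_\delta\text{ is invertible at every zero of }G_\delta,\text{ for all }0\le\delta\le\delta_0.
\end{equation}
By the implicit function theorem, the compact set of zeros in $T\times[0,\delta_0]$ projects to $S^1\times[0,\delta_0]$ by a local diffeomorphism, hence by a covering map. Its slices $G_\delta^{-1}(0)$ therefore form a smooth isotopy of closed braids in $T$, starting at the given one.

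Now let $N^{-2}\le\delta_0$. Every zero of $f$ on $S^3$ has $|Nu|<R$, so it lies in the interior of $\Psi_N(T)$, and $f\circ\Psi_N=G_{N^{-2}}$. Hence $f^{-1}(0)\cap S^3$ is ambient isotopic to $L$. At each of its points $df$ maps the tangent space of $S^3$ onto $\C$, by Eq.~(\ref{eq:regular}). This gives both regularity and transversality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write the link as the closure of a braid and represent the braid by a loop in $\mathcal P_s$. The coefficients are continuous periodic functions of $t$, so they can be uniformly approximated by trigonometric polynomials. Since $\mathcal P_s$ is open in the space of monic polynomials, a close approximation is linearly homotopic to the original loop within $\mathcal P_s$. Replace $\rme^{\rmi nt}$ by $v^n$ and $\rme^{-\rmi nt}$ by $\overline v^{\,n}$ for $n>0$, and apply Lemma~\ref{sphere}.
\end{proof}

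\section{Finding an explicit loop}
\label{algo}

We now replace the approximation by a formula. Let $B=\sigma_{j_1}^{\varepsilon_1}\cdots\sigma_{j_\ell}^{\varepsilon_\ell}$, with $\varepsilon_k=\pm1$, be a braid word on $s$ strands. We look for a loop of the form $p(w)-\gamma(t)$. Such a loop lies in $\mathcal P_s$ exactly when $\gamma$ avoids the critical values of $p$. If $\ell=0$, we take $q=0$ and $\gamma\equiv\rmi$, which gives the trivial braid. In Steps 1--3 we may therefore assume $\ell\ge1$ and $s\ge2$.

\medskip
\noindent\textbf{Step 1: Choosing the polynomial $p$}

\nopagebreak\smallskip
Let $p$ be monic with real roots $a_1<\dots<a_s$. By Rolle's theorem it has exactly one critical point $b_j$ in each interval $(a_j,a_{j+1})$, and these are all the zeros of $p'$ and are simple. The critical values $z_j=p(b_j)$ are real, and $|z_j|$ is the maximum of $|p|$ on $[a_j,a_{j+1}]$. The only further property that we need is
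\begin{equation}
\label{eq:gap}
|z_j-z_k|>1\qquad\text{for } j\ne k.
\end{equation}

\begin{lemma}
The polynomial $p(w)=\prod_{k=1}^s(w-3^k)$ satisfies Eq.~(\ref{eq:gap}).
\end{lemma}

\begin{proof}
We have $p(3w)=3^sp(w)(w-1)/(w-3^s)$. For $j\le s-2$ the point $3b_j$ lies in $(a_{j+1},a_{j+2})$, so
\[
|z_{j+1}|\ge|p(3b_j)|=\frac{3^s}{3^s-b_j}\,(b_j-1)\,|z_j|>2|z_j|.
\]
Also $|z_1|\ge|p(4)|\ge1$. Hence $|z_k|-|z_j|>|z_j|\ge1$ whenever $k>j$.
\end{proof}

\noindent\textbf{Step 2: Realising the Artin generators}

\begin{lemma}
\label{generators}
(i) If $z\notin\R$, then $p-z\in E$.

(ii) For $\varepsilon=\pm1$, the polynomials $p-z$ represent $\sigma_j^{\varepsilon}$ as $z$ runs through the circle $z_j+\rmi\rme^{\rmi\varepsilon\theta}$, $0\le\theta\le2\pi$.
\end{lemma}

\begin{proof}
Both parts rest on the fact that, for real $x$ and $y$,
\begin{equation}
\label{eq:monotone}
|p(x+\rmi y)|^2=\prod_{k=1}^s\left((x-a_k)^2+y^2\right)\quad\text{is strictly increasing in }|y|.
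\end{equation}

(i) The roots of $p-z$ are simple because the critical values are real. By Eq.~(\ref{eq:monotone}), two different roots with the same real part would be complex conjugates, which would give $z=\overline z$.

(ii) The polynomial $p-z_j$ has the double root $b_j$ and $s-2$ simple roots. We first locate the simple ones. On the line $\re w=b_j$ we have $|p|\ge|z_j|$, with equality only at $b_j$, so none of them lies on this line. For $0\le\tau<1$ no root of $p-\tau z_j$ lies on it either, so exactly $j$ of these roots are to its left, as is the case for $\tau=0$. As $\tau\to1$, the two roots that tend to $b_j$ are the real ones in $[a_j,b_j)$ and $(b_j,a_{j+1}]$, one on each side. Hence $p-z_j$ has exactly $j-1$ simple roots to the left of the line.

By (i) and Eq.~(\ref{eq:gap}), we can shrink the circle towards $z_j$ without changing the braid. For $z$ in a small disc around $z_j$, the simple roots continue as holomorphic functions of $z$ and stay outside a fixed thin strip around the line. The other two roots,
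\[
b_j\pm\sqrt{2(z-z_j)/p''(b_j)}+O(|z-z_j|),
\]
stay inside the strip. The braid therefore consists of three braids side by side, on $j-1$, $2$ and $s-j-1$ strands. The outer two are trivial, because their loops extend over the disc. In the middle one the difference of the two roots turns through the angle $\varepsilon\pi$. So the braid is $\sigma_j^{\varepsilon}$.
\end{proof}

\noindent\textbf{Step 3: Trigonometric interpolation}

\nopagebreak\smallskip
The zeros of $\cos\ell t$ in $[0,2\pi]$ are $t_m=(2m-1)\pi/(2\ell)$ for $m=1,\dots,2\ell$. The $k$th letter of $B$ supplies the two real data values
\begin{equation}
x_{2k-1}=z_{j_k}-\varepsilon_k,\qquad x_{2k}=z_{j_k}+\varepsilon_k.
\end{equation}
Define a polynomial of degree at most $\ell$ by
\begin{equation}
\label{eq:q}
q(v)=\frac1{2\ell}\sum_{m=1}^{2\ell}x_m\sum_{n=1-\ell}^{\ell}\left(\rme^{-\rmi t_m}v\right)^{|n|}.
\end{equation}
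Since $n$ runs through all residues modulo $2\ell$, the sum $\sum_n\cos(n(t_{m'}-t_m))$ equals $2\ell$ if $m=m'$ and $0$ otherwise. Thus $\re q(\rme^{\rmi t_m})=x_m$ for all $m$. We set
\begin{equation}
h(v)=\re q(v)+\rmi\re v^\ell,\qquad \gamma(t)=h(\rme^{\rmi t})=\re q(\rme^{\rmi t})+\rmi\cos\ell t.
\end{equation}

\begin{lemma}
\label{loop}
The loop $t\mapsto p-\gamma(t)$ lies in $\mathcal P_s$ and represents $B$.
\end{lemma}

\begin{proof}
On the interval $I_k=[2\pi(k-1)/\ell,\,2\pi k/\ell]$ we compare $\gamma$ with the circle
\[
z_{j_k}+\rmi\rme^{\rmi\varepsilon_k\ell t}=z_{j_k}-\varepsilon_k\sin\ell t+\rmi\cos\ell t.
\]
The two paths have the same imaginary part. It vanishes on $I_k$ only at $t_{2k-1}$ and $t_{2k}$, where both paths take the values $x_{2k-1}$ and $x_{2k}$. The linear homotopy between them thus meets the real axis only at $z_{j_k}\pm1$, and these are not critical values by Eq.~(\ref{eq:gap}). Throughout the homotopy the end points have imaginary part $1$. By Lemma~\ref{generators}, $p-\gamma(t)$ represents $\sigma_{j_k}^{\varepsilon_k}$ over $I_k$. Multiplying over $k$ gives $B$.
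\end{proof}

\noindent\textbf{Step 4: Choosing $N$}

\nopagebreak\smallskip
Lemma~\ref{sphere} now applies to $g(w,v)=p(w)-h(v)$, so every large $N$ works. To name one, take $R\ge1$ with $|p(w)|>\max_{|v|\le1}|h(v)|$ for $|w|\ge R$, and put
\[
K=\max_{0\le r\le1,\ t\in S^1}\left|\partial_rh(r\rme^{\rmi t})\right|,\qquad
\mu=\min_{(w,t)\in T}\big(|p(w)-\gamma(t)|+|p'(w)|\big).
\]
We have $\mu>0$, since $\gamma$ avoids the critical values. We claim that it suffices to take
\begin{equation}
\label{eq:N}
N>R\max\left\{2,\sqrt{3K/\mu}\right\}.
\end{equation}
We have to check Eq.~(\ref{eq:regular}) with $\delta_0=N^{-2}$. For $0\le\delta\le N^{-2}$ we have $\rho\ge1/2$, $1-\rho\le\delta R^2$ and $|\nabla_w\rho|=\delta|w|/\rho\le2\delta R^2$. At a zero of $G_\delta=p(w)-h(\rho\rme^{\rmi t})$ it follows that $|p(w)-\gamma(t)|\le K\delta R^2$, and so
\[
|p'(w)|\ge\mu-K\delta R^2>2K\delta R^2.
\]
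The real derivative of $h(\rho\rme^{\rmi t})$ in $w$ has norm at most $2K\delta R^2$. Hence $D_wG_\delta$ is invertible, as claimed.

\medskip
Any monic $p$ with $s$ distinct real roots that satisfies Eq.~(\ref{eq:gap}) can be used. On three strands a convenient choice is $p(w)=w^3-3w$, with $z_1=2$ and $z_2=-2$. The figure-eight knot is the closure of $(\sigma_1\sigma_2^{-1})^2$, whose data values are $1,3,-1,-3,1,3,-1,-3$. Eq.~(\ref{eq:q}) gives $q(v)=-\sqrt2(1+2\rmi)v^2$, so for large $N$ this knot is the nodal set on $S^3$ of
\[
(Nu)^3-3Nu+\sqrt2\,\re\big((1+2\rmi)v^2\big)-\rmi\re v^4.
\]

\section{Properties of the polynomials}
\label{props}

Let $f=p(Nu)-h(v)$ be the function in Eq.~(\ref{eq:f}). Lemmas~\ref{sphere} and \ref{loop}, together with Step 4, prove the first and third assertions of Theorem~\ref{thm2}.

\begin{lemma}
\label{degree}
The function $f$ is a harmonic semiholomorphic polynomial of degree $\max\{s,\ell\}$.
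\end{lemma}

\begin{proof}
It is the sum of a polynomial in $u$, a polynomial in $v$ and a polynomial in $\overline v$, so it is semiholomorphic and harmonic. The polynomial $p(Nu)$ has degree $s$. The polynomial $h$ has degree at most $\ell$, and its imaginary part $\re v^\ell$ has degree exactly $\ell$.
\end{proof}

It remains to compare this degree with the constants of \cite{bd}. Let $\mathcal C$ be the set of components of $L$, let $s_C$ be the number of strands in $C\in\mathcal C$, and let $\tilde s=\max_Cs_C$. For a component $C'$, let $k$ be the number of crossings of $B$ with both strands in $C'$, and let $k_C$ be the number of crossings between $C$ and $C'$. Then
\begin{align}
\label{eq:c1}
c_1&=\max\left\{\max_{C\ne C'}\frac{k_C}{2\max\{s_C,s_{C'}\}},\ \frac{2k}{2s_{C'}-1}\right\},\\
\label{eq:c2}
c_2&=\max\left\{\left\lfloor\frac{\tilde s\ell-1}2\right\rfloor,\ \left\lfloor\frac{\ell\tilde s^{2}|\mathcal C|+\tilde s(\ell-1)-2}2\right\rfloor,\ s\right\}.
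\end{align}
In \cite{bd} the component $C'$ is singled out by the parametrisation. The next lemma holds for every choice.

\begin{lemma}
\label{compare}
We have $c_1\le\ell$ and $\max\{s,\ell\}\le c_2$.
\end{lemma}

\begin{proof}
Both $k_C$ and $k$ are at most $\ell$. If $s_{C'}=1$ then $k=0$, and otherwise $2s_{C'}-1\ge3$. Hence $c_1\le\ell$. The second inequality is clear if $\ell\le s$. If $\ell>s$, then $s\ge2$ and $\ell\ge3$. Since $\tilde s|\mathcal C|\ge s\ge2$, the numerator of the middle term in Eq.~(\ref{eq:c2}) is at least $2\ell+(\ell-1)-2\ge2\ell$.
\end{proof}

Lemmas~\ref{degree} and \ref{compare} complete the proof of Theorem~\ref{thm2}. For the word $\sigma_2\sigma_1^{-1}\sigma_2\sigma_1^3$, which closes to the knot $5_2$ and is the worked example of \cite{bd}, we get $\deg f=6$, whereas $c_2=33$.

For fixed $s\ge2$, no choice of $g$ in Lemma~\ref{sphere} can avoid linear growth in $\ell$ for all braids. If $g$ has degree $d$, the discriminant of $g(\cdot,\rme^{\rmi t})$ is a nowhere vanishing trigonometric polynomial of degree at most $(2s-2)d$. Its winding number is bounded by this degree and equals the exponent sum of the braid. A positive word therefore requires $d\ge\ell/(2s-2)$.

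The smaller degree carries over to the equations in $\R^3$ that were derived in \cite{bd} by stereographic projection.

\begin{cor}
The closure of a braid word of length $\ell$ on $s$ strands is ambient isotopic to the common real zero set of two polynomials in $\mathbb Z[x,y,z]$ of degree at most $2\max\{s,\ell\}$.
\end{cor}

\begin{proof}
The zeros of $f$ on $S^3$ have $|u|<R/N<1$, so $f(1,0)\ne0$. As $0$ is a regular value of $f|_{S^3}$ and $S^3$ is compact, we can move the coefficients of $f$ to nearby Gaussian rationals without changing this fact or the link type. Compose with an orientation-preserving inverse stereographic projection $\R^3\to S^3\setminus\{(1,0)\}$ whose real coordinates are integer polynomials of degree at most $2$ divided by $1+x^2+y^2+z^2$. Multiply by $(1+x^2+y^2+z^2)^{\max\{s,\ell\}}$ and by a common denominator of the coefficients, and take real and imaginary parts.
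\end{proof}

\end{document}
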